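\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\Spinc}{\mathrm{Spin}^{\C}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\sh}[1]{\subsection*{#1}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\quad}

\title{The real Seiberg--Witten invariants and $4$--manifolds\\ with both orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed $4$--manifold with fundamental group $\Z/2$ is constructed whose real, or $\mathrm{Pin}^-(2)$, Seiberg--Witten invariants are non-zero for both orientations. It follows that each group of order four is the fundamental group of a closed, non-orientable $4$--manifold with infinitely many smooth structures. The proof runs a Mayer--Vietoris formula backwards.
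\end{abstract}

\section{Introduction}\label{sec:1}

This article constructs closed, non-orientable $4$--manifolds that have finite fundamental group and infinitely many smooth structures. The result is Theorem \ref{thm:1.1}. It is deduced from Theorem \ref{thm:main}, which supplies a simply connected $4$--manifold with an involution whose real Seiberg--Witten invariants survive a reversal of orientation.

Some background explains why these two matters go together. The Mayer--Vietoris formula of Taubes \cite{T1} for cuts along $3$--tori, like its higher genus counterpart \cite{MST}, writes a Seiberg--Witten invariant as a product. Infinite families of smooth structures, such as those from knot surgery \cite{FS2}, are detected by varying one factor. For this to work, the other factor must not be zero. A non-orientable manifold is studied through its orientation cover, and that cover has an orientation reversing diffeomorphism. One thus needs a manifold whose invariants are non-zero for \emph{both} orientations.

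Surface bundles over surfaces have this property, but their fundamental groups are infinite. The customary ways to kill a fundamental group, such as sums with elliptic surfaces, bring in spheres of negative square, and one such sphere forces the invariants of the opposite orientation to vanish. Indeed, it is an old question whether a simply connected manifold with $b^{2\pm}>1$ can have non-zero invariants for both orientations; see \cite{Ko} and \cite{Y}. The non-orientable side of the subject has stayed correspondingly sparse. Exotic pairs with fundamental group $\Z/2$ go back to Cappell and Shaneson \cite{CS}, Fintushel and Stern \cite{FS1}, and Kreck \cite{Kr}, but the invariants used there take only finitely many values. Only recently did Baykur \cite{By} find a closed, non-orientable $4$--manifold with infinitely many smooth structures. No example with finite fundamental group appears to have been known.

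The invariants used here are the \emph{real} Seiberg--Witten invariants of Tian and Wang \cite{TW}, in the integer valued form due to Miyazawa \cite{Mi} and Baraglia \cite{Ba}. They count the solutions that are fixed by an anti-linear lift of an involution. When the involution is free, they count the $\mathrm{Pin}^-(2)$ monopoles of Nakamura \cite{N} on the quotient, and so they are invariants of any closed, oriented $4$--manifold with fundamental group $\Z/2$. Like the ordinary invariants, they are killed by a sphere of positive square. In the theorem that follows, a manifold is called irreducible when each of its connected sum decompositions has a homotopy sphere as one summand.

\begin{thm}\label{thm:1.1}
Let $\Gamma$ be $\Z/4$ or $\Z/2\times\Z/2$. There are closed, connected, non-orientable, smooth $4$--manifolds $N_1,N_2,\ldots$ with fundamental group $\Gamma$ and with the following properties. Here, $M_k$ denotes the orientation cover of $N_k$, so that $\pi_1(M_k)=\Z/2$.
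\begin{itemize}
\item The manifolds $N_k$ are irreducible and mutually homeomorphic, and no two are diffeomorphic. The same is true of the manifolds $M_k$.
\item Each $M_k$ has a non-zero real Seiberg--Witten invariant for each of its two orientations.
\item Each $M_k$ has $b^{2+}=b^{2-}>1$, yet it contains no smoothly embedded sphere with non-zero self-intersection number.
\end{itemize}
\end{thm}

The limits of this theorem should be stated at once. It answers the orientation question for the real invariants, with the smallest fundamental group for which they are intrinsic to the manifold. It does not answer the question for the ordinary invariants of simply connected manifolds. For the same reason, it says nothing about non-orientable manifolds with fundamental group $\Z/2$.

Two remarks may help to orient the reader in the proof.

The first concerns the source of the non-vanishing. Consider a Lefschetz fibration $X$ with an involution that acts as complex conjugation does. Suppose that each critical point has the local form $(u,v)\mapsto uv$, with involution $(u,v)\mapsto(\bar v,\bar u)$. Reversing the orientation makes these critical points negative, and the ordinary invariants are then lost. Now remove a neighborhood of a fiber from $X$ and double the result. The positive and negative critical points cancel in pairs by surgeries, and what remains is symplectic. The surgeries change only that part of the homology which is invariant under the involution, and the real invariants do not see this part. So the double has a non-zero real invariant. A Mayer--Vietoris formula writes this invariant as a product with one factor from $X$ and one from the oppositely oriented manifold $\bar X$. Hence neither factor is zero.

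The second concerns the fundamental group. The fibration used here has just two critical points, and the fixed set of its involution is one sphere, $S$, with square $-2$. In the complement of $S$, the square of the vanishing cycle is trivial. This single relation is spread over the whole group by torus surgeries that have no preference for either orientation. The manifolds of Theorem \ref{thm:1.1} are obtained by removing a neighborhood of $S$, dividing by the involution, and folding the boundary onto itself.

Several ingredients are borrowed. Lefschetz fibrations with very few critical points are built from commutators as in \cite{KO}. The torus surgeries are Luttinger surgeries \cite{ADK}, used in the manner of \cite{FPS}. The relation between surgery on a circle and a pair of opposite critical points is familiar from achiral fibrations \cite{EF}. The device that turns one example into infinitely many is that of \cite{Mi} and \cite{Ba}.

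The sections are arranged as follows.

\begin{enumerate}\small\itemsep0pt
\item Introduction
\item The real Seiberg--Witten invariants:
(a) The equations; (b) The invariants; (c) Known values; (d) The Mayer--Vietoris formulas; (e) The non-vanishing theorem
\item The construction:
(a) A fibration with two critical points; (b) Blocks; (c) The manifold $X$; (d) The fundamental group; (e) The Betti numbers
\item The double:
(a) Cancelling the critical points; (b) A symplectic form; (c) The effect of the surgeries; (d) Proof of Theorem \ref{thm:main}
\item Stretching the neck:
(a) Solutions on the neck; (b) Proof of Propositions \ref{prop:psc} and \ref{prop:MV}; (c) Proof of Proposition \ref{prop:van}
\item Non-orientable implications
\end{enumerate}

\section{The real Seiberg--Witten invariants}\label{sec:2}

This section fixes notation, states the gluing formulas that are needed, and closes with Theorem \ref{thm:main}. The foundations recalled in the first two subsections are from \cite{TW}, \cite{N}, \cite{Mi} and \cite{Ba}.

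\sh{a) The equations}

A \emph{real $4$--manifold} is a connected, oriented, smooth $4$--manifold $X$ with an orientation preserving involution $\sigma$ whose fixed set is empty or $2$--dimensional. All metrics are $\sigma$--invariant. Write $H^*_-(X)$ for the $(-1)$--eigenspace of $\sigma^*$ on $H^*(X;\R)$, and write $b^1_-$, $b^{2+}_-$, $b^{2-}_-$ for the corresponding Betti numbers. The subscript $+$ refers to the invariant part.

A \emph{real $\Spinc$ structure}, $s$, is a $\Spinc$ structure with an anti-linear, isometric involution $J$ of the spinor bundles $S_\pm$ that covers $\sigma$ and respects Clifford multiplication. Its first Chern class obeys $\sigma^*c(s)=-c(s)$. Any two such structures differ by a complex line bundle with an anti-linear involution covering $\sigma$. If $\sigma$ has fixed points and preserves a spin structure, then its lift to the spinors has square $-1$. Composing this lift with the quaternionic structure gives a real $\Spinc$ structure.

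The real Seiberg--Witten equations are the usual ones,
\begin{equation}\label{eq:sw}
F_A^+=q(\psi)-i\eta,\qquad D_A\psi=0,
\end{equation}
for pairs $(A,\psi)$ that are fixed by $J$. Here, $\eta$ is a self-dual form with $\sigma^*\eta=-\eta$. The gauge group is
\[
\GG=\{g\colon X\to S^1 : g\circ\sigma=\bar g\}.
\]
Its identity component, $\GG^0$, consists of the maps $e^{i\phi}$ with $\phi\circ\sigma=-\phi$, and it acts freely. If $b^1_-=0$, then $\GG=\{\pm1\}\times\GG^0$. When $X$ is closed, the expected dimension of the moduli space is
\begin{equation}\label{eq:dim}
d(s)=\tfrac18\bigl(c(s)^2-\sign X\bigr)-b^{2+}_-+b^1_- .
\end{equation}

One observation is used several times. Two lifts of $\sigma$ that fix the same irreducible pair differ by a gauge transformation that fixes the pair, and so they are equal. Consequently:
\begin{equation}\label{eq:inj}
\parbox{0.85\textwidth}{\sl An irreducible orbit of the full gauge group contains real solutions for at most one isomorphism class of real structure, and these form a single $\GG$--orbit.}
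\end{equation}
Note also that the linearization of the real equations is a direct summand of the linearization of the ordinary ones.

\sh{b) The invariants}

Let $X$ be closed and suppose that $d(s)=0$. If $b^{2+}_-\ge2$, the solutions of \eqref{eq:sw} for a generic $\eta$ are irreducible and form finitely many $\GG$--orbits. Their number modulo $2$ is an invariant,
\[
n(X,s)\in\Z/2 .
\]
If $b^1_-=0$, then the finite dimensional approximation \cite{BF} of the real equations in Coulomb gauge is a map between spheres of equal dimension. The absolute value of its degree is an invariant,
\[
\deg(X,s)\in\{0,1,2,\ldots\}.
\]
When all solutions are regular, this is the absolute value of the signed count of their $\GG^0$--orbits. Both invariants are declared to be zero when $d(s)\neq0$. Each is non-zero for only finitely many $s$. The invariant that is meant in Theorem \ref{thm:1.1} is the degree for the universal cover of $M_k$ with its deck transformation.

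\begin{lem}\label{lem:mod4}
If $b^1_-=0$ and $b^{2+}_-$ is even and positive, then $\deg(X,s)\equiv 2\,n(X,s) \pmod 4$.
\end{lem}

\begin{proof}
Each $\GG$--orbit consists of two $\GG^0$--orbits, and these are exchanged by $\psi\mapsto-\psi$. This map acts on the determinant line by $-1$ raised to the index of the real Dirac operator. By \eqref{eq:dim}, that index is $b^{2+}_-$. Thus, the two orbits have the same sign.
\end{proof}

\sh{c) Known values}

Suppose that $\omega$ is a symplectic form with $\sigma^*\omega=-\omega$. There is then a compatible almost complex structure for which $\sigma$ is anti-holomorphic. Pull-back by $\sigma$ followed by conjugation acts on $\Lambda^{0,*}$, and this defines the \emph{canonical} real $\Spinc$ structure, $s_\omega$.

\begin{prop}\label{prop:symp}
Let $X$ be closed, with $b^{2+}_-\geq2$ and with $\omega$ as above. Then $d(s_\omega)=0$ and $n(X,s_\omega)=1$. If $s\neq s_\omega$ and $c(s)\cdot[\omega]=c(s_\omega)\cdot[\omega]$, then $n(X,s)=0$.
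\end{prop}

\begin{proof}
Taubes \cite{T2,T3} perturbs the equations by the self-dual curvature of the canonical connection and a large multiple of $\omega$. This perturbation is anti-invariant. He shows that among the $\Spinc$ structures with $c(s)\cdot[\omega]=c(s_\omega)\cdot[\omega]$, only the canonical one has a solution, and that this solution is unique up to gauge and has an invertible linearization. It consists of the canonical connection and a constant section of $\Lambda^{0,0}$, so it is real for $s_\omega$. Now use \eqref{eq:inj}.
\end{proof}

The next proposition is quoted. Its first point is the connected sum formula of \cite{Mi} and \cite{Ba}. The others are from \cite{Mi}, where the knot is a roll-spin of the $(-2,3,7)$ pretzel knot.

\begin{prop}\label{prop:miy}
For closed, real $4$--manifolds with $b^1_-=0$:
\begin{itemize}
\item The degree is multiplicative under equivariant connected sum at fixed points.
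\item If the double cover of $S^4$ branched along a $2$--knot is a homotopy sphere, then its degree is odd.
\item There is a smooth $2$--knot $K\subset S^4$ whose branched double cover, $\Sigma_K$, is a homotopy sphere with degree $3$.
\end{itemize}
\end{prop}

\sh{d) The Mayer--Vietoris formulas}

The three propositions of this subsection are proved in Section \ref{sec:5}. In the first two, $X=X_1\cup_YX_2$ is a closed, real $4$--manifold, $Y$ is connected, and $\sigma$ preserves both pieces.

Suppose first that $b^1_-(X)=0$, that $H^*_-(Y)=0$, and that $Y$ has been given an invariant metric with positive scalar curvature. Call a piece \emph{large} if it has $b^{2+}_->0$. Call it \emph{negligible} if its $H^*_-$ vanishes and the metric on $Y$ extends over it with positive scalar curvature, as a product near the boundary. The following pieces are negligible:
\begin{itemize}
\item $S^1\times B^3$ and $D^2\times S^2$, where $\sigma$ is the identity on the first factor and a rotation by $\pi$ on the second. Their common boundary has a product metric.
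\item A disk bundle over $S^2$ with either orientation, where $\sigma$ is $-1$ on the fibers. Here, use a connection metric whose fibers are small, convex caps.
\end{itemize}

\begin{prop}\label{prop:psc}
Non-negative integers $\deg(X_i,s_i)$ can be assigned to the large and negligible pieces so that
\[
\deg(X,s)=\deg(X_1,s|_{X_1})\,\deg(X_2,s|_{X_2})
\]
whenever $X_1$ is large and $X_2$ is large or negligible. A negligible piece has degree $1$. If $b^{2+}_-(X)\ge 2$, then replacing one negligible piece by another, with $s|_{X_1}$ fixed, does not change $n$.
\end{prop}

Next, let $G$ be a closed surface of genus $g\ge2$ with an orientation reversing involution $\tau$. Take $Y=G\times S^1$, with $\sigma$ the product of $\tau$ and a reflection. Call a real $\Spinc$ structure \emph{extremal} when the restriction of its Chern class to $Y$ is the pull-back of the class on $G$ with degree $2-2g$. The following is the real version of the product formula in \cite{MST}.

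\begin{prop}\label{prop:MV}
Elements $r(X_i,s_i)\in\Z/2$ can be assigned to the pieces with extremal structures so that the following are true:
\begin{itemize}
\item There is one real $\Spinc$ structure $t_0$ on $Y$ such that $r(X_i,s_i)=0$ unless $s_i|_Y\cong t_0$.
\item If $b^{2+}_-(X)\geq2$, then
\[
\sum_s n(X,s)=r(X_1,s_1)\,r(X_2,s_2),
\]
where the sum is over those $s$ with $d(s)=0$ that restrict to $s_1$ and $s_2$.
\end{itemize}
\end{prop}

The last of the three is a vanishing theorem.

\begin{prop}\label{prop:van}
Let $M$ be closed and oriented with $\pi_1(M)=\Z/2$. Suppose that a lens space or a $3$--sphere splits $M$ as $M'\cup V$, where $V$ is simply connected, $b^{2+}(V)>0$, and the double cover of $M'$ has $b^{2+}_->0$. Then all degrees of the universal cover of $M$ are zero.
\end{prop}

\sh{e) The non-vanishing theorem}

\begin{thm}\label{thm:main}
There is a closed, simply connected, real $4$--manifold $X$ with the following properties:
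\begin{itemize}
\item The fixed set is a sphere $S$ with $S\cdot S=-2$, and $X-S$ is simply connected.
\item The numbers $b^{2\pm}_+$ and $b^{2\pm}_-$ are all at least $2$.
\item There are real $\Spinc$ structures $s$ on $X$ and $s'$ on $\bar X$ with
\[
\deg(X,s)\equiv\deg(\bar X,s')\equiv2\pmod4 .
\]
\end{itemize}
\end{thm}

The first two points are established in Section \ref{sec:3} and the third in Section \ref{sec:4}d. Theorem \ref{thm:1.1} is deduced in Section \ref{sec:6}.

\section{The construction}\label{sec:3}

\sh{a) A fibration with two critical points}

Let $\Omega=\R/8\Z\times[-1,1]$, with coordinates $(\theta,y)$ and with the involution $y\mapsto-y$. Choose an even function $h(\theta)$ and an odd function $k(\theta)$ such that
\[
h=(|\theta|-1)^2-1\quad\text{and}\quad k=\theta/|\theta|\qquad\text{where }\tfrac12\le|\theta|\le3,
\]
with $h<0$ where $|\theta|\le\frac12$ and $h>0$ where $3\le|\theta|\le4$. Fix a small $\varepsilon>0$ and set
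\[
f=\varepsilon\,(h+iyk).
\]
This function vanishes only at $(\pm2,0)$, and both zeros are non-degenerate with index $+1$. Introduce
\[
U=\{(u,v,\theta,y)\in\C^2\times\Omega:\ uv=f(\theta,y),\ |u|\le1,\ |v|\le1\},
\]
with the involution $(u,v,\theta,y)\mapsto(\bar v,\bar u,\theta,-y)$. The fibers of $U\to\Omega$ away from the zeros of $f$ are annuli.

Take a closed surface of genus $4$ with a free, orientation reversing involution $\tau$, and remove two open disks that $\tau$ exchanges. Call the result $G^*$. Choose oriented complex coordinates $u$ and $v$ on the two boundary collars, with $1\le|u|,|v|<2$, so that $\tau$ is given by $v=\bar u$. Use these to glue $G^*\times\Omega$ to $U$. The result is a Lefschetz fibration over $\Omega$ with an orientation preserving involution $\sigma$. Its fiber, $G$, has genus $g=5$. There are two critical points, both positive. Their common vanishing cycle, $z$, is the core of the annulus, and it does not separate $G$.

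The fixed set of $\sigma$ is
\[
S=\{y=0,\ v=\bar u,\ |u|^2=\varepsilon h(\theta)\}.
\]
This is a sphere made from two thimbles, and so $S\cdot S=-2$. The thimble
\[
\{y=0,\ v=-\bar u,\ |u|^2=-\varepsilon h(\theta),\ 1\le\theta\le2\}
\]
has boundary $z$ and meets $S$ once, transversely. Thus, $z$ is freely homotopic off $S$ to a meridian of $S$. Since the boundary of a tubular neighborhood of $S$ is $\R P^3$,
\begin{equation}\label{eq:z2}
z^2=1\quad\text{in the fundamental group of the complement of }S .
\end{equation}

\sh{b) Blocks}

A \emph{block} is built from the following data:
\begin{itemize}
\item A splitting $G=P\cup R$ along one circle, and a compact, connected, oriented surface $\Sigma$ with one boundary circle.
\item A $G$--bundle over $\Sigma$ whose transition functions are supported in $R$. It thus contains $P\times\Sigma$.
\item Disjoint, simple closed curves $a_j\subset P$ and diffeomorphisms $\psi_j$ that are supported in the interior of $\Sigma$.
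\end{itemize}
The block is obtained from the bundle by cutting along each $a_j\times\Sigma$ and regluing with $1\times\psi_j$. The boundary is not affected. Since $\psi_j$ is a product of Dehn twists, the regluing is a sequence of torus surgeries, and so it changes neither the Euler characteristic nor the signature.

A block is the union of an $R$--bundle over $\Sigma$ and a $\Sigma$--bundle over $P$. Take the base point in $\partial P\times\partial\Sigma$. Then:
\begin{equation}\label{eq:block}
\parbox{0.85\textwidth}{\sl The fundamental group of a block is generated by $\pi_1(G)$ and $\pi_1(\Sigma)$. A loop in $\Sigma$ conjugates $\pi_1(R)$ by its monodromy. A loop in $P$ that crosses $a_j$ once, and no other $a_i$, conjugates $\pi_1(\Sigma)$ by $\psi_j^{\pm1}$.}
\end{equation}

Two kinds of block are used. For later convenience, fix a small disk $\Delta\subset G^*$ and arrange in all cases that $P$ contains $\Delta\cup\tau\Delta$.

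\step{The block $B_0$.} Take $P$ to be a one-holed torus in $G^*$. Then $R$ has genus $4$ and contains the annulus. The mapping class group of $R$ is perfect (see \cite{Km}). Therefore, the $G$--bundle over the circle $y=1$ extends over some $\Sigma$ with transition functions supported in $R$. Take one non-separating curve $a_1\subset P$. Let $\psi_1$ be the monodromy of a connected sum of trefoils whose fiber is $\Sigma$. Since this is an open book for $S^3$, the relations $\gamma=\psi_1(\gamma)$ kill $\pi_1(\Sigma)$.

\step{The block $B(x,w)$.} Here, $x$ and $w$ are disjoint, simple closed curves in $G$ whose union does not separate. Take $R$ to be a one-holed torus that contains $w$ and misses $x$. Take $\Sigma$ to be a one-holed torus with standard generators $\gamma_1,\gamma_2$. The bundle has the Dehn twist about $w$ as its monodromy along $\gamma_1$, and it has trivial monodromy along $\gamma_2$.

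The curve $x$ does not separate $P$, and so it is the band sum of two curves in different handles of $P$. Thus, there are disjoint curves $a_1,a_2\subset P$ and based loops $\beta_1,\beta_2$ in $P$ such that $\beta_j$ crosses $a_j$ once and misses the other curve, and such that $\beta_1\beta_2$ is freely homotopic to $x$. Choose $\psi_j$ so that $\beta_j$ acts on $\pi_1(\Sigma)$ as the right-handed Dehn twist about $\gamma_j$.

\begin{lem}\label{lem:kill}
Any homomorphism from $\pi_1(B(x,w))$ that kills $x^2$ also kills $\pi_1(\Sigma)$ and $w$.
\end{lem}

\begin{proof}
Let $A_1$ and $A_2$ denote the automorphisms of the image of $\pi_1(\Sigma)$ that are given by conjugation with $\beta_1$ and $\beta_2$. They obey $A_1A_2A_1=A_2A_1A_2$ because the two Dehn twists do. They obey $A_1A_2A_1A_2=1$ because $x^2$ is killed. Hence
\[
A_2^{-1}=A_1A_2A_1=A_2A_1A_2=A_1^{-1}.
\]
Now, $A_2$ fixes $\gamma_2$ while $A_1$ multiplies it by $\gamma_1^{\pm1}$. So $\gamma_1$ is killed, and by symmetry so is $\gamma_2$. It then follows from \eqref{eq:block} that the twist about $w$ acts trivially on the image of $\pi_1(R)$. Applying it to a curve dual to $w$ shows that $w$ is killed.
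\end{proof}

\sh{\boldmath c) The manifold $X$}

Choose a standard system of curves $x_1,w_1,\ldots,x_5,w_5$ on $G$, one pair in each handle, with $x_1=z$. Consider the ten blocks
\begin{equation}\label{eq:list}
B(z,x_i)\text{ and }B(z,w_i)\ \ \text{for }2\le i\le5;\qquad B(x_2,x_1)\text{ and }B(x_2,w_1).
\end{equation}
Each has boundary $G\times S^1$. Trivialize the fibration of Section \ref{sec:3}a over a disk in the region $y>\frac34$, in a way that extends the product structure on $G^*\times\Omega$. For each block in \eqref{eq:list}, remove the part of the fibration over a small subdisk and glue in the block. Attach $B_0$ along $y=1$. Make the $\sigma$--images of all these changes where $y<0$.

The result is a closed, real $4$--manifold, $X$, with fixed set $S$. It comes by torus surgeries from a Lefschetz fibration with two critical points over a closed surface. Each $B(x,w)$ is obtained from $G\times\Sigma$ by torus surgeries. Thus, repeating a block from \eqref{eq:list} raises $\chi(X)$ and leaves $\sign X$ unchanged. Repeat blocks until
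\begin{equation}\label{eq:big}
\chi(X)\ge|\sign X|+12 .
\end{equation}

Fix a disk $D_0\subset\{|\theta|\le1,\ |y|\le\frac12\}$ that is symmetric in $y$ and whose boundary contains the two segments $\{\theta=\pm1,\ |y|\le\frac14\}$. There are no critical values in $D_0$. Equivariant parallel transport thus identifies the part of $X$ over $D_0$ with $G\times D^2$, compatibly with the product structure on $G^*\times D_0$. The involution there is the product of an extension of $\tau$ and a reflection. This extension preserves the orientation of $z$. Let $X^\circ$ denote the complement in $X$ of the interior of this $G\times D^2$.

\sh{d) The fundamental group}

\begin{lem}\label{lem:pi1}
The manifolds $X-S$, $X$ and $X^\circ$ are simply connected.
\end{lem}

\begin{proof}
Work first in $\pi_1(X^\circ-S)$, where \eqref{eq:z2} holds. Lemma \ref{lem:kill} for the first eight blocks kills $x_i$ and $w_i$ for $i\ge2$. In particular, $x_2^2=1$. The same lemma for the last two blocks now kills $x_1$ and $w_1$. So $\pi_1(G)$ has trivial image. It follows from \eqref{eq:block} and the choice of $\psi_1$ that $\pi_1(B_0)$ has trivial image. The same is true for the other blocks by Lemma \ref{lem:kill}, and for all of their $\sigma$--images by symmetry.

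The complement of the blocks in $X^\circ$ is a Lefschetz fibration over a planar surface. Its fundamental group is normally generated by $\pi_1(G)$ and by lifts of the boundary circles other than $\partial D_0$. These lifts lie in blocks. Hence $\pi_1(X^\circ)=1$, and so $\pi_1(X)=1$. Finally, $\pi_1(X-S)$ is normally generated by the meridian of $S$. This meridian is conjugate to $z=x_1$, which has been killed.
\end{proof}

\sh{e) The Betti numbers}

\begin{lem}\label{lem:betti}
The numbers $b^{2\pm}_+(X)$ and $b^{2\pm}_-(X)$ are at least $2$, and the numbers $b^{2\pm}_-(X)$ are even.
\end{lem}

\begin{proof}
The Lefschetz formula and the $G$--signature theorem, with $\chi(S)=2$ and $S\cdot S=-2$, give
\[
b^{2+}_-+b^{2-}_-=\tfrac12(\chi(X)-2),\qquad b^{2+}_--b^{2-}_-=\tfrac12(\sign X+2).
\]
Therefore,
\[
b^{2+}_-=b^{2+}_++1=\tfrac14(\chi(X)+\sign X),\qquad b^{2-}_+=b^{2-}_-+1=\tfrac14(\chi(X)-\sign X).
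\]
The lower bounds follow from \eqref{eq:big}. The number $\chi(X)-2$ is the product of the Euler characteristics of two closed, oriented surfaces, so it is divisible by $4$. Thus, $b^{2+}_-$ and $b^{2-}_-$ have the same parity. It remains to show that $\chi(X)+\sign X$ is divisible by $8$. The torus surgeries can be ignored for this purpose.

The function $f$ has winding number $\mp1$ along $y=\pm1$. Hence it has winding number zero along a circle near $y=0$ that passes above one zero and below the other. The fibration is trivial over this circle, and so it is the fiber sum of two closed Lefschetz fibrations, $X_1$ and $X_2$, each with one critical point. These have equal Euler characteristics. They also have equal signatures: Their blocks are exchanged by $\sigma$, and a fibration over a disk with one non-separating vanishing cycle has signature zero. Consequently,
\[
\chi(X)+\sign X=2\bigl(\chi(X_1)+\sign X_1\bigr)+4(g-1).
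\]
The number $\chi(X_1)+\sign X_1$ is divisible by $4$ because $X_1$ is almost complex. Since $g=5$, the lemma follows.
\end{proof}

\section{The double}\label{sec:4}

Let $D=X^\circ\cup_Y\bar X^\circ$ be the double of $X^\circ$ along $Y=G\times\partial D_0$. This is a simply connected, real $4$--manifold whose fixed set is two spheres. Its reflection commutes with $\sigma$, so the Lefschetz formula gives
\[
b^{2+}_-(D)=b^{2-}_-(D)=\tfrac14(\chi(D)-4)\geq2 .
\]
This section computes an invariant of $D$ and then factors it.

\sh{a) Cancelling the critical points}

In the doubled base, the region $1\le\theta\le3$, $|y|\le\frac14$ and its mirror image form a rectangle. Its coordinates are $(x,y)$ with $|x|\le2$, where $x=\theta-1$ on the first half and $x=1-\theta$ on the mirror half. The region $-3\le\theta\le-1$ gives a second rectangle in the same way. On these, $f=\varepsilon(x^2-1\pm iy)$.

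Let $\kappa\ge0$ be a function with compact support in the interior of the rectangle, even in $y$, and equal to $1$ near the segment $\{|x|\le1,\ y=0\}$. For $\lambda\geq 0$, replace $f$ on both rectangles by
\[
f_\lambda=\varepsilon\,(x^2-1+\lambda\kappa\pm iy).
\]
When $\lambda<1$, this has two non-degenerate zeros in each rectangle. When $\lambda>1$, it has none. Let $Z$ denote the real $4$--manifold that is defined by a value of $\lambda$ slightly greater than $1$. Before its blocks are reglued, $Z$ is a $G$--bundle over a closed surface.

As $\lambda$ varies, these manifolds sweep out an equivariant cobordism between $D$ and $Z$. On it, the function $\lambda$ has one critical point over each rectangle. Near that point, $(u,v,x)$ are coordinates. Set $\xi=\frac12(u+\bar v)$ and $\zeta=\frac12(u-\bar v)$. Then
\begin{equation}\label{eq:morse}
\lambda-1=\varepsilon^{-1}\bigl(|\xi|^2-|\zeta|^2\bigr)-x^2,\qquad \sigma(\xi,\zeta,x)=(\xi,-\zeta,x).
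\end{equation}
Hence $D$ is obtained from $Z$ by two equivariant surgeries, each along a fixed circle $\gamma=\{\zeta=0,\ x=0\}$. Each surgery replaces the negligible piece $S^1\times B^3$ with the negligible piece $D^2\times S^2$. The framing is the one defined by the coordinates $(\zeta,x)$. In particular, $D$ and $Z$ have the same $H^*_-$.

\sh{b) A symplectic form}

\begin{lem}\label{lem:omega}
There is a symplectic form $\omega$ on $Z$ with $\sigma^*\omega=-\omega$ that induces the given orientation, is positive on the fibers outside the blocks, and restricts to $G^*\times\partial D_0$ as the pull-back of a form on $G^*$.
\end{lem}

\begin{proof}
This is Thurston's argument \cite{Th}, with attention paid to certain subsets. Start with the $G$--bundle that precedes the regluing. Call $G^*\times\partial D_0$ and the various sets $P\times\Sigma$ the \emph{product regions}. They lie over disjoint parts of the base, and $\sigma$ permutes them by product maps. The bundle also contains the product of $\Delta$ with the whole base.

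Choose local trivializations, with projections $\varphi_i$ to $G$, that are the identity on $\Delta$ and agree with each other on every product region. Let $\{\rho_i\}$ be a subordinate partition of unity on the base. Write an area form on $G$ as $\alpha=\alpha_0+d\mu$ with $\alpha_0$ supported in $\Delta$. The forms $\varphi_i^*\alpha_0$ agree on overlaps, and so
\[
\omega_1=\varphi_i^*\alpha_0+d\Bigl(\sum_j\rho_j\,\varphi_j^*\mu\Bigr)
\]
is a globally defined, closed form. It restricts to each fiber as the positive form $\sum\rho_j\varphi_j^*\alpha$. On each product region, it is pulled back from the fiber. Since $\sigma$ reverses the orientation of the fibers, $\omega_1-\sigma^*\omega_1$ has these same properties. Adding a large multiple of an anti-invariant area form on the base gives an anti-invariant symplectic form, and this is a product form on each $P\times\Sigma$.

By Moser's theorem, the maps $\psi_j$ can be isotoped to preserve area. Do this in one block from each $\sigma$--orbit, and use the conjugate maps in the other. The regluing then preserves both the form and the involution.
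\end{proof}

\sh{c) The effect of the surgeries}

Let $E$ denote the common complement of the surgery regions in $D$ and in $Z$.

The piece $D^2\times S^2$ has just one real $\Spinc$ structure, the one from its spin structure. Indeed, a line bundle on $S^2$ with an anti-linear lift of the rotation is trivial over each of two invariant hemispheres. Its clutching function obeys $g(-p)=\bar g(p)$, so it deforms through such functions to $\pm1$, and these constants extend over a hemisphere.

Now, the boundary spin structure extends over $S^1\times B^3$. Also, every element of $\GG(S^1\times S^2)=\{\pm1\}\times\GG^0$ extends over both fillings. So a real $\Spinc$ structure $s$ on $D$ is determined by $s|_E$, and it determines a structure $s^\flat$ on $Z$ with the same restriction to $E$. The map $s\mapsto s^\flat$ is injective and preserves $d$. Two applications of Proposition \ref{prop:psc} give
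\begin{equation}\label{eq:flat}
n(D,s)=n(Z,s^\flat).
\end{equation}
The next lemma is where the framing of the surgeries matters.

\begin{lem}\label{lem:ext}
The canonical structure $s_\omega$ on $Z$ is equal to $s_D^\flat$ for some $s_D$ on $D$.
\end{lem}

\begin{proof}
Let $I$ be the almost complex structure that defines $s_\omega$. Along a surgery circle $\gamma$, let $(e_1,e_2)$ be an orthonormal frame for the fixed surface with $e_1$ tangent to $\gamma$. The frame $(e_1,Ie_1,e_2,Ie_2)$ identifies $TZ|_\gamma$, with $I$ and $\sigma$, as the constant bundle $\C^2$ with complex conjugation. In this trivialization, $s_\omega$ is constant. So is the real $\Spinc$ structure of the spin structure for which this loop of frames lifts to a loop. Over a point there is only one real $\Spinc$ structure up to isomorphism, and so these two agree near $\gamma$. It must be shown that this spin structure extends over $D^2\times S^2$.

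The vector $Ie_1$ lies in the $(-1)$--eigenspace of $\sigma$, which is the $\zeta$--plane in \eqref{eq:morse}. The circle $\gamma$ lies in a fiber $uv=\text{constant}$. Its normal in that fiber is the vector $\nu$ with $(\delta u,\delta v)=(u,-v)$; equivalently, $\delta\xi=0$ and $\delta\zeta=\xi$. This vector turns once in the $\zeta$--plane as $\gamma$ is traversed. The fiber is symplectic, so $\langle Ie_1,\nu\rangle=\omega(e_1,\nu)\neq0$. Thus, $Ie_1$ also turns once.

It follows that the loop of frames given by $e_1$ and the surgery framing does \emph{not} lift to a loop. Along $\partial D^2\times\{\text{point}\}$, this loop turns once with respect to a frame that extends over $D^2\times\{\text{point}\}$. The latter frame therefore lifts, and so the spin structure extends.
\end{proof}

\sh{d) Proof of Theorem \ref{thm:main}}

The first two points are Lemmas \ref{lem:pi1} and \ref{lem:betti}. The third takes three steps.

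\step{Step 1.} This step shows that $s_D$ is extremal. The involution reverses the orientations of both $G$ and $\partial D_0$. So an anti-invariant class in $H_2(Y;\Z)$ has the form
\begin{equation}\label{eq:class}
m[G]+[\ell\times\partial D_0],\qquad \ell\in H_1(G;\Z),\quad\tau_*\ell=\ell .
\end{equation}
Since $\tau_*z=z$ and $\tau$ reverses intersection numbers, $\ell\cdot z=0$. Thus, $\ell$ is represented by curves in $G^*$. Then $\ell\times\partial D_0$ is a union of tori in $E$. They are Lagrangian in $Z$ by Lemma \ref{lem:omega}, and so both $[\omega]$ and $c(s_\omega)$ vanish on them.

The class $c(s_D)$ is anti-invariant, so it also vanishes on all invariant classes. Its value on $G$ is $2-2g$, by the adjunction formula for a fiber in $Y\cap E$. Hence $s_D$ is extremal. Let $s_1$ and $s_2$ denote its restrictions to $X^\circ$ and $\bar X^\circ$.

\step{Step 2.} Let $s$ be a structure on $D$ that restricts to $s_1$ and $s_2$ and has $d(s)=0$. It is obtained from $s_D$ by regluing along $Y$ with a real gauge transformation. So $c(s)-c(s_D)$ is twice the Poincar\'e dual of a class as in \eqref{eq:class}, and
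\[
c(s)^2-c(s_D)^2=4m(2-2g).
\]
Since both dimensions are zero, $m=0$. Restriction identifies $H^2_-(Z)$ and $H^2_-(D)$ with $H^2_-(E)$, and so Step 1 gives $c(s^\flat)\cdot[\omega]=c(s_\omega)\cdot[\omega]$. By \eqref{eq:flat} and Proposition \ref{prop:symp}, $n(D,s)$ is $1$ if $s=s_D$ and is $0$ otherwise. Proposition \ref{prop:MV} now asserts that
\[
r(X^\circ,s_1)\,r(\bar X^\circ,s_2)=1 .
\]
Thus, both factors are $1$, and both structures restrict to $Y$ as $t_0$.

\step{Step 3.} Apply the same argument to the product of $G$ with a genus $2$ surface. Use the product symplectic form, let $\sigma$ be the product of $\tau$ and a reflection, and cut along the boundary of an invariant $G\times D^2$. Only the canonical structure contributes to the sum in Proposition \ref{prop:MV}. It follows that $G\times D^2$ has an extremal structure with $r=1$, and this too restricts as $t_0$.

Both $X$ and $\bar X$ are obtained by attaching this piece, because $G\times D^2$ has an orientation reversing diffeomorphism that commutes with $\sigma$ and is the identity on $G$. Proposition \ref{prop:MV} thus supplies $s$ and $s'$ with $n(X,s)=n(\bar X,s')=1$. Lemmas \ref{lem:mod4} and \ref{lem:betti} finish the proof. \qed

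\section{Stretching the neck}\label{sec:5}

This section proves the propositions of Section \ref{sec:2}d. The analysis that is quoted is that of a neck whose limiting solution is non-degenerate: exponential decay, compactness up to breaking, and unobstructed gluing. It is given in \cite{MST}, in Section 3 of \cite{T1}, and in Sections 13, 16, 19 and 24 of \cite{KM1}; see \cite{Li} for its real form. What follows verifies that this is the situation at hand.

Let $\KK$ denote the group $\GG^0$ in the setting of Proposition \ref{prop:psc}, and the group $\GG$ in that of Proposition \ref{prop:MV}.

\sh{a) Solutions on the neck}

\begin{lem}\label{lem:neck}
In both settings, the real solutions of the unperturbed equations on $Y$ form at most one $\KK$--orbit. This orbit is free and non-degenerate. A non-constant, finite energy, real solution on $\R\times Y$ does not exist in the first setting, and it has positive index in the second.
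\end{lem}

\begin{proof}
In the first setting, the Chern class is torsion because $H^2_-(Y)=0$, and the positive scalar curvature forces $\psi=0$. The solutions are thus the flat, real connections. Since $H^1_-(Y)=0$, these form one $\GG^0$--orbit. The kernel of the extended Hessian is the sum of $H^0_-(Y)$, $H^1_-(Y)$ and the real harmonic spinors, and so it is zero. The Chern--Simons--Dirac functional is single valued, and so every finite energy trajectory is constant.

In the second setting, use the product of a $\tau$--invariant hyperbolic metric with a flat circle. The ordinary equations for the extremal $\Spinc$ structure have exactly one solution up to gauge, and it is irreducible and non-degenerate (see Section 5 of \cite{MST}, or Lemma 2.2 of \cite{KM2}). By \eqref{eq:inj}, it is real for only one real structure, which is $t_0$, and there it gives one free $\GG$--orbit.

A finite energy trajectory runs from this solution to its image under some $g\in\GG(Y)$. With the appropriate sign, its energy is a fixed positive multiple of $\langle c(t_0)\cup[g],[Y]\rangle$, and its ordinary index is this same pairing. By \eqref{eq:dim} and excision, its real index is half of the ordinary one.
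\end{proof}

\sh{b) Proof of Propositions \ref{prop:psc} and \ref{prop:MV}}

\step{Step 1.} Attach a half-infinite cylinder to each piece, and consider the real solutions with finite energy. By Lemma \ref{lem:neck}, these converge exponentially, and their real deformation operators are Fredholm.

On a negligible piece, take $\eta=0$. The Weitzenb\"ock formula gives $\psi=0$. The vanishing of $H^*_-$ then leaves one $\GG^0$--orbit of solutions, and the connection is flat. The same two facts show that the deformation operator is invertible.

On any other piece, take $\eta$ to be supported in a small ball and its disjoint $\sigma$--image. It is arbitrary on the first ball, so the usual unique continuation argument makes all irreducible real solutions regular for a generic choice. There are no reducible solutions. For a large piece, this follows from $b^{2+}_->0$ and the generic choice of $\eta$. In the second setting, it holds because the limit on $Y$ is irreducible. Fix one such $\eta$ for each piece.

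\step{Step 2.} The ordinary compactness theorems apply to real solutions, and the limits can be taken with real gauge transformations. Indeed, on a compact, invariant domain, an element of $\GG^0$ puts a real connection in Coulomb gauge. The harmonic part can then be bounded, because $g\cdot\overline{g\circ\sigma}$ is real and represents $2[g]$ when $[g]$ is anti-invariant.

On a given piece, the expected dimension determines the topological energy. A sequence in the zero dimensional moduli space therefore has a subsequence that converges to a broken solution. By Lemma \ref{lem:neck}, any breaking leaves a solution on the piece with negative expected dimension, and Step 1 excludes these. So the zero dimensional $\KK$--orbits on $X_i$ form a finite set, $\mathcal M_i$.

Define $r(X_i,s_i)$ to be the number of its elements modulo $2$. In the first setting, the configuration space modulo $\GG^0$ is contractible, and so the determinant line is trivial. Define $\deg(X_i,s_i)$ to be the absolute value of the resulting signed count.

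\step{Step 3.} Give $X$ a long neck, and use the chosen perturbations. As the length tends to infinity, solutions with $d(s)=0$ converge to one solution on each piece and a chain of trajectories. The indices sum to zero. Those on the pieces are non-negative and those of non-constant trajectories are positive. So there are no such trajectories, and the limit lies in $\mathcal M_1\times\mathcal M_2$.

Conversely, take a pair in $\mathcal M_1\times\mathcal M_2$. The orbit on $Y$ is free, so exactly one element of $\KK(Y)$ identifies their limits. Splicing with invariant cut-off functions gives a real, approximate solution whose error is exponentially small in the length of the neck. The two real deformation operators are invertible, and so the spliced one has a uniformly bounded inverse. The contraction mapping argument of the gluing theorem therefore runs in the space of real configurations. It gives one nearby solution, which is regular, and every solution on a sufficiently long neck arises in this way.

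In the second setting, the identifications of the limits range over $\GG(Y)$. So $\mathcal M_1\times\mathcal M_2$ is in bijection with the union of the moduli spaces for all of the structures in the sum of Proposition \ref{prop:MV}. That proposition follows.

In the first setting, the identifications lie in $\GG^0(Y)$. So $\mathcal M_1\times\mathcal M_2$ is in bijection with the $\GG^0$--orbits of solutions for the given $s$. Excision identifies the determinant line with the tensor product of those of the pieces, and the signs thus multiply up to one overall sign. This is the formula in Proposition \ref{prop:psc}. Its last assertion follows because $n$ is half of the number of $\GG^0$--orbits, modulo $2$. \qed

\sh{c) Proof of Proposition \ref{prop:van}}

The preimage of $V$ consists of two copies of $V$, and a real solution on it is just an ordinary solution on one copy. The same is true over the neck. Give the neck a round metric and stretch it. The only limiting solution there is reducible and non-degenerate, with stabilizer $S^1$. So if $d(s)=0$, the expected dimensions on the two sides sum to $-1$.

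The hypotheses allow generic perturbations for which neither side has a reducible solution. Then the side with negative dimension has no solutions at all. By compactness, the closed manifold has none when the neck is long. \qed

\section{Non-orientable implications}\label{sec:6}

This last section deduces Theorem \ref{thm:1.1} from Theorem \ref{thm:main}. There are five steps.

\step{Step 1.} Let $X_k$ be the equivariant connected sum of $X$ with $k$ copies of the homotopy sphere $\Sigma_K$ from Proposition \ref{prop:miy}. Its fixed set is a sphere $S_k$ with square $-2$. The meridian of $S$ is trivial in $X-S$, and the meridian of the fixed sphere in $\Sigma_K$ normally generates the fundamental group of that sphere's complement. So $X_k-S_k$ is simply connected. By Proposition \ref{prop:miy}, there are structures with
\begin{equation}\label{eq:grow}
\deg(X_k,s_k)=3^k\deg(X,s)\geq3^k,\qquad\deg(\bar X_k,s_k')\ge1 .
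\end{equation}
Let $\nu_k$ be an invariant tubular neighborhood of $S_k$, and set
\[
C_k=(X_k-\operatorname{int}\nu_k)/\sigma .
\]
The boundary of $C_k$ is the circle bundle $L$ over $S^2$ with Euler number $-4$. The group $\pi_1(C_k)$ is $\Z/2$, and it is generated by the fiber of $L$.

\step{Step 2.} This step shows that the $C_k$ are all homeomorphic. Each is the exterior of a sphere in the same closed, simply connected manifold $X/\sigma$, namely the connected sum of the image of $S$ with $k$ copies of $K$. These spheres represent the same class, $e$. It has divisibility $2$ and square $-4$.

A theorem of Hambleton and Kreck \cite{HK}, which extends \cite{LW}, says the following. Let $W$ be a closed, simply connected $4$--manifold and let $e$ be a class with divisibility $d\neq0$. Two locally flat spheres that represent $e$ and whose complements have abelian fundamental group are ambiently isotopic, provided that
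\[
b^2(W)>|\sign W|+2\quad\text{and}\quad b^2(W)>\max_{0\le j<d}\bigl|\sign W-2j(d-j)d^{-2}\,e\cdot e\bigr| .
\]
For $W=X/\sigma$, the formulas in the proof of Lemma \ref{lem:betti} turn these conditions into $b^{2\pm}_+(X)\ge2$ and $b^{2\pm}_-(X)\ge1$. So the theorem applies.

Normal bundles are unique (Section 9.3 of \cite{FQ}). There is thus a homeomorphism $C_k\to C_0$ that restricts to the boundary as an isomorphism of circle bundles. After an isotopy, this restriction is smooth. Use it to identify $\partial C_k$ with $L$.

\step{Step 3.} There are two free, orientation preserving bundle involutions $\iota$ of $L$ to consider. The first rotates the fibers by $\pi$, and $\pi_1(L/\iota)=\Z/8$. The second covers the antipodal map of $S^2$. Its quotient is the circle bundle over $\R P^2$ with orientable total space and Euler number $-2$, whose fundamental group is the quaternion group of order $8$.

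Define $N_k$ from $C_k$ by identifying each $p\in L$ with $\iota(p)$. This is a closed, smooth manifold. It is non-orientable because it contains the orientable manifold $L/\iota$ as a one-sided hypersurface. By van Kampen's theorem, $\pi_1(N_k)$ is the quotient of $\pi_1(L/\iota)$ by the square of the fiber of $L$. This is $\Z/4$ in the first case and $\Z/2\times\Z/2$ in the second.

By Step 2, the $N_k$ are mutually homeomorphic. So are their orientation covers
\[
M_k=C_k\cup_\iota\bar C_k .
\]

\step{Step 4.} The universal cover $\tilde M_k$ is the union of $X_k-\operatorname{int}\nu_k$ and its mirror image. They are glued along $\R P^3$ by a lift of $\iota$. This lift is an isometry of the connection metric, it commutes with $\sigma$, and it extends over $\nu_k$.

The disk bundle $\nu_k$ retracts to its fixed sphere, so its only real $\Spinc$ structure is the one from its spin structure. The same is true for $\bar\nu_k$. These two structures match under the gluing map, because that map extends over $\nu_k$. Hence the restrictions of $s_k$ and $s'_k$ fit together to give a structure $\tilde s_k$ on $\tilde M_k$.

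Both halves of $\tilde M_k$ are large, while $\nu_k$ and $\bar\nu_k$ are negligible. Three applications of Proposition \ref{prop:psc}, together with \eqref{eq:grow}, give
\begin{equation}\label{eq:final}
\deg(\tilde M_k,\tilde s_k)=\deg(X_k,s_k)\,\deg(\bar X_k,s'_k)\ge3^k .
\end{equation}
The deck transformation of $M_k\to N_k$ reverses orientation, and so the same degree occurs for the other orientation of $M_k$. This is the second point of Theorem \ref{thm:1.1}.

The largest degree of $\tilde M_k$ is finite, and by what was just said it is a diffeomorphism invariant of the unoriented manifold $M_k$. It tends to infinity with $k$ by \eqref{eq:final}. Pass to a subsequence along which it is strictly increasing. Then no two of the $M_k$ are diffeomorphic, and so no two of the $N_k$ are.

\step{Step 5.} By construction, $b^{2\pm}_-(\tilde M_k)=b^{2+}_-(X)+b^{2-}_-(X)\ge4$. Meanwhile, any closed, oriented manifold $M$ with fundamental group $\Z/2$ obeys
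\begin{equation}\label{eq:plus1}
b^{2\pm}_-(\tilde M)=b^{2\pm}(M)+1,
\end{equation}
because $\chi$ and the signature double in the cover. So $b^{2+}(M_k)=b^{2-}(M_k)\geq3$.

If $M_k$ contained a sphere with positive square, then Proposition \ref{prop:van}, with $V$ a tubular neighborhood, would contradict \eqref{eq:final}. Reversing the orientation excludes a sphere with negative square. This is the third point of the theorem.

Finally, suppose that $M_k$ is a connected sum. Its fundamental group is finite, so one summand, $V$, is simply connected. By \eqref{eq:plus1}, the cover of the other summand has $b^{2\pm}_->0$. Proposition \ref{prop:van} for the two orientations then gives $b^{2+}(V)=b^{2-}(V)=0$, and so $V$ is a homotopy sphere. Likewise, a connected sum decomposition of $N_k$ has a simply connected summand. This summand is also a summand of $M_k$, and so it too is a homotopy sphere. Thus, both $M_k$ and $N_k$ are irreducible. \qed

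\end{document}
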